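# Higher secant varieties are singular in codimension one

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the dimension of the singular locus of the $r$-th secant variety to large spinor, Grassmann, Lagrangian, Veronese and Segre varieties, for all $r$ from $135$ up to nearly the generic rank: it is a divisor. For spinor varieties we also determine the largest components of the Terracini locus and of the unidentifiable locus, for all $r$ from $2$ up to nearly the generic rank. We deduce that the general point of a singular divisor has rank larger than its border rank.

## Introduction

Let $X\subset V$ be the affine cone over a rational homogeneous variety in an irreducible complex representation, and set $m=\dim X$ and $N=\dim V$. The *rank* of $z\in V$ is the least number of points of $X$ with sum $z$, and $z$ is *identifiable* if this shortest sum is unique. The *secant variety* $\sigma_r$ is the closure of the set of points of rank at most $r$. By [BC23], $\sigma_r$ has dimension $rm$ for $r\le N/m-m$ and fills $V$ for $r\ge N/m+m$.

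The singular locus of $\sigma_r$ is understood only near the bottom of this range. For $r=2$ it is known for Veronese, Segre and Grassmann varieties [Kan99, MOZ15, GS22]. For spinor varieties, Galgano [Gal23] found the orbits, the identifiable points and the Terracini locus for $r=2$. He conjectured that $\operatorname{Sing}\sigma_2$ is the closure $\Sigma$ of the set of sums of two pure spinors at Hamming distance $2$, and proved this in [Gal24].

For $r>2$ there are results on Veronese varieties [Han18, FH21], on Segre varieties with $r\le4$ [JJ26], and on embeddings that are very positive compared with $r$ [CLPS25]. The question matters for tensor decomposition, because smoothness is a hypothesis in criteria for the identifiability of a given tensor [COV17].

We compute the dimension of the singular locus for almost all $r$.

**Main Theorem.** *Let $X$ be the cone over one of the following varieties:*

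1. *the spinor variety $\mathbb S_n$ or the Lagrangian Grassmannian $\mathrm{LG}(n,2n)$, with $n\ge405$;*
2. *the Grassmannian $\mathrm{Gr}(k,n)$, with $k\ge3$ and $n-k\ge402$;*
3. *the Veronese variety $v_d(\mathbb P^n)$, with $d\ge3$ and $n\ge402$;*
4. *a Segre variety whose factors can be divided into three groups, each of total dimension at least $134$.*

*If $r=135$, or if $135\le r\le N/m-135m$, then $\dim\sigma_r=rm$ and*
$$\dim\operatorname{Sing}\sigma_r=\dim\sigma_r-1 .$$

As $N/m^2\to\infty$, this covers a proportion $1-o(1)$ of the proper secant varieties. For $n\times n\times n$ tensors it covers $135\le r\le n^2/3-405n$.

By comparison, $\operatorname{Sing}\sigma_2(\mathbb S_n)$ has codimension $\binom{n-4}2+6$. Our second result shows that, on spinors of rank exactly $r$, the picture of [Gal23] persists almost up to the generic rank, which is about $2^n/n^2$.

**Theorem** (Theorems 3.1 and 4.1). *There is a constant $C$ such that the following holds for $\mathbb S_n$ with $n$ large and $2\le r\le N/m-n^C$.*

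- *The $r$-th Terracini locus has codimension $\binom{n-4}2$.*
- *The spinors of rank $r$ that are unidentifiable or singular in $\sigma_r$ form a set of codimension $\binom{n-4}2+6$. The only component of its closure with this codimension is the join of $\Sigma$ and $\sigma_{r-2}$.*

Identifiability of the general point in this range is due to [BC23].

The Main Theorem comes from an explicit divisor of Gorenstein algebras along which the smoothable component of $\operatorname{Hilb}^{135}(\mathbb C^{65})$ is singular (Theorem 5.2). Other pathologies of smoothable components were found recently; see [Erc26] and its references. Our construction draws on unexpected boundary divisors [EV10], torus degenerations [Jel19], the smoothability of algebras of type $(1,7,7,1)$ [BCR22], and connected sums, whose deformations are studied in [Osz26]. The passage between algebras and tensors follows [BL16].

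Sec. 1 collects the preliminaries. Sec. 2 shows that linear relations among tangent spaces to $\mathbb S_n$ are local for the Hamming distance. We apply this to the Terracini locus in Sec. 3 and to identifiability in Sec. 4. Secs. 5 and 6 prove the Main Theorem, and that proof does not use Secs. 2–4.

## Notation

We work over $\mathbb C$ and with affine cones. We write $X^\circ=X\setminus\{0\}$, and $T_x\subset V$ is the tangent space to $X$ at $x\in X^\circ$. All tangent spaces are Zariski tangent spaces. The connected group acting irreducibly on $V$ is $G$.

## 1. Preliminaries

**Adding general points.** The first lemma is a form of the stationarity argument of [BC23], which goes back to Ådlandsvik and Nenashev.

**Lemma 1.1.** *Let $(W_x)_{x\in X^\circ}$ be an equivariant family of $w$-dimensional subspaces of $V$, and let $U\subset V$ be a subspace. If $s+\max(w,\dim U)\le N/w$, then $U+W_{x_1}+\dots+W_{x_s}$ is direct for general $x_i$.*

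*Proof.* Put $M_j=W_{x_1}+\dots+W_{x_j}$ and suppose $U\cap M_s\ne0$. Then $U\cap M_j=U\cap M_{j+1}\neq0$ for some $j<s+\dim U$. By symmetry, $U\cap M_j$ does not change when one $x_i$ is replaced by another general point. So a fixed nonzero vector lies in the general $M_j$, and so do its $G$-translates. These span $V$, contradicting $jw<N$.

Thus $U\cap M_s=0$. Applying this with $U=W_x$ shows inductively that the sum $M_s$ is direct. ∎

**Lemma 1.2.** *Let $B\subset\sigma_q$ be an irreducible subvariety with $\dim T_z\sigma_q>qm$ for all $z\in B$, and let $q\le r\le N/m-qm$. Then $\dim\sigma_r=rm$. Moreover, $\overline{B+\sigma_{r-q}}$ has dimension $\dim B+(r-q)m$ and lies in $\operatorname{Sing}\sigma_r$.*

*Proof.* The first claim follows from Lemma 1.1. For a smooth point $z$ of $B$, choose $T_zB\subset U\subset T_z\sigma_q$ with $\dim U=qm+1$. For general $x_1,\dots,x_{r-q}$, the sum $U+\sum T_{x_i}$ is direct by Lemma 1.1. This gives the dimension of the join. The same sum has dimension $rm+1$ and is tangent to $\sigma_r$ at $z+\sum x_i$, so this point is singular. ∎

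**Spinor varieties.** Let $E=\mathbb C^n$. The space $E\oplus E^\vee$ acts on $\bigwedge E$ by exterior product and contraction. The cone $X$ of pure spinors lies in $V=\bigwedge^{ev}E$, with $m=\binom n2+1$ and $N=2^{n-1}$. Near $1$ it consists of the multiples of $\exp\omega$, for $\omega\in\bigwedge^2E$.

The annihilator $H_x$ of $x\in X^\circ$ is maximal isotropic, and $H_1=E^\vee$. The *Hamming distance* is $d(x,y)=\frac12\dim H_x/(H_x\cap H_y)$.

Transporting the filtration $\bigwedge^{\le p}E$ from $1$ to $x$ gives a filtration $F_x^p$. Every vector of $E\oplus E^\vee$ maps $F^p_x$ into $F^{p+1}_x$, and every vector of $H_x$ maps it into $F_x^{p-1}$. The *osculating spaces* are $O^j_x=F_x^{2j}\cap V$, so that $O^1_x=T_x$.

Up to scalars, any pair of pure spinors is conjugate to some $(1,e_1\wedge\dots\wedge e_{2d})$. We use the following standard facts.

- **(S1)** The set $\{y: d(x,y)\le\rho\}$ is irreducible of codimension $\binom{n-2\rho}2$, for $2\rho\le n$.
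- **(S2)** $O^j_y\subset O_x^{j+d(x,y)}$.
- **(S3)** $\dim(T_x\cap T_y)$ is $2n-2$, $6$ or $0$ according as $d(x,y)$ is $1$, $2$ or at least $3$.

**The secant variety of lines.** Set $\kappa=\binom{n-4}2+6$, so that $m-\kappa=4n-15$. For $n\ge7$ we use two results of [Gal23, Gal24].

- **(G1)** If $d(x_1,x_2)\ge3$, then $x_1+x_2$ is identifiable and lies on no tangent space to $X^\circ$.
- **(G2)** The closure $\Sigma$ of $\{x_1+x_2: d(x_1,x_2)\le2\}$ is irreducible of codimension $\kappa$ in $\sigma_2$. It lies in $\operatorname{Sing}\sigma_2$, and its general point is unidentifiable.

**Clusters.** Fix an integer $q$ and an increasing function $\theta$. Any $q$ points of a metric space can be divided into *clusters* of diameter at most $\rho$, at mutual distances greater than $\theta(\rho)$, for some $\rho$ bounded in terms of $q$ and $\theta$. Indeed, start from singletons and $\rho=0$. Whenever two clusters are too close, merge them and replace $\rho$ by $2\rho+\theta(\rho)$.

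**Gorenstein algebras.** Put $r_0=135$ and let $\mathbb A$ be an affine space. The *Hankel rank* of a functional $\mu$ on $\mathbb C[\mathbb A]$ is the rank of the bilinear form $\mu(fg)$. Functionals of Hankel rank $r_0$ correspond bijectively to pairs $(Z,\varphi)$, where $Z\subset\mathbb A$ has length $r_0$ and $\varphi\in\mathcal O_Z^\vee$ has nondegenerate form $\varphi(fg)$.

These pairs form an open subscheme $\mathcal G(\mathbb A)$ of the dual tautological bundle on $\operatorname{Hilb}^{r_0}(\mathbb A)$. Let $\mathcal Y(\mathbb A)\subset\mathcal G(\mathbb A)$ be the reduced closure of the set of sums of $r_0$ point masses. It is irreducible of dimension $r_0(\dim\mathbb A+1)$.

**Remark 1.3.** For small $t\ne0$, let $\mu_t$ be a sum of $r_0$ point masses. Assume that the points and all values $\mu_t(f)$ extend holomorphically to $t=0$, and that $\mu_0$ has Hankel rank at least $r_0$. Then $\mu_t$ is a holomorphic arc in $\mathcal Y(\mathbb A)$.

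Indeed, the points are distinct for small $t\neq0$, by semicontinuity of the rank. They have a flat limit $Z_0\subset\mathbb A$, and $\mu_t$ is a section of the bundle $\mathcal O_{Z_t}^\vee$. The rank condition makes $\mu_0$ nondegenerate on $\mathcal O_{Z_0}$.

## 2. Relations among tangent spaces to $\mathbb S_n$

In Secs. 2–4, $X$ is the cone of pure spinors, $n$ is large, and constants do not depend on $n$ or $r$. We first use Clifford multiplication to separate distant spinors.

**Lemma 2.1.** *If $x_1,\dots,x_q$ have mutual distances greater than $2^q(j+1)$, then $\sum O^j_{x_i}$ is direct.*

*Proof.* Suppose $\sum w_i=0$ with $w_i\in O^j_{x_i}$, $w_1\ne0$ and $x_1=1$. For $i=2,\dots,q$ in turn, multiply the relation by $2^{i-2}(2j+1)$ vectors of $H_{x_i}$. Before the $i$-th stage, the image of $w_i$ has degree less than $2^{i-2}(2j+1)$ for the filtration $F_{x_i}$. So the $i$-th stage kills it.

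We can choose the vectors so that the image of $w_1$ stays nonzero. Its top component always has degree $p<2^q(j+1)$. The vectors of $E$ whose exterior product with a nonzero $p$-form vanishes form a space of dimension at most $p$. The projection of $H_{x_i}$ to $E$ has dimension $2d(x_1,x_i)>p$. So each vector can be chosen to raise the top degree, which gives a contradiction. ∎

**Lemma 2.2.** *There is a constant $l$ with the following property. If $q\le3$ and $[y_i(t)]\to[\bar y_i]$ for $i\le q$, then every limit of vectors of $\sum T_{y_i(t)}$ lies in $\sum O^l_{\bar y_i}$.*

*Proof.* First suppose that the $\bar y_i$ have diameter at most $\rho$ and that $\bar y_1=1$. The space $H=\bigcap H_{\bar y_i}$ has codimension at most $4\rho$ in $E^\vee$.

As in Lemma 2.1, $\sum T_{y_i(t)}$ is killed by any $3$ vectors of $H_{y_1(t)}$, followed by any $6$ of $H_{y_2(t)}$ and any $12$ of $H_{y_3(t)}$. Each vector of $H$ is a limit of vectors of $H_{y_i(t)}$. Hence a limit vector is killed by every product of $21$ elements of $H$. It therefore has degree at most $20+4\rho$, and lies in $O_{\bar y_1}^{2\rho+10}$.

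In general, divide the $\bar y_i$ into clusters using $\theta(\rho)=8(2\rho+11)$. By Lemma 2.1, the limits coming from different clusters lie in independent subspaces. So the cluster components of a convergent sequence are bounded, and the first case applies to each of them. ∎

We fix this $l$. The *support* of a relation $\sum w_i=0$ is the set of indices with $w_i\neq 0$. Its diameter is that of the corresponding points.

**Theorem 2.3.** *There are constants $\rho$ and $C$ such that the following holds for $r\le N/m-n^C$. Let $\mathcal F\subset(X^\circ)^{r+3}$ be irreducible and locally closed of codimension at most $4m$, and let $x\in\mathcal F$ be general. Set $W_i=T_{x_i}$ for $i\le r$ and $W_i=O^l_{x_i}$ for $i>r$. Then every relation $\sum w_i=0$ with $w_i\in W_i$ is a sum of relations whose supports have diameter at most $\rho$.*

*Proof.* Near $x$ the relations form a vector bundle on $\mathcal F$. Let $I$ be the union of their supports. Choose a local section $(w_i(s))$ with $w_i(s)\ne0$ for all $i\in I$.

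*Step 1: $|I|$ is bounded by a polynomial in $n$.* List the indices $i\le r$ of $I$. Keep those at which the dimension of the projection of $\mathcal F$ to the factors listed so far increases by $m$. The kept indices form a set $I_0$ such that $\mathcal F\to X^{I_0}$ is dominant and $|I\setminus I_0|\le4m+3$.

The sum $\sum_{i\in I\setminus I_0}w_i(s)$ moves in a variety of dimension at most
$$K=(4m+3)(m+\dim O^l_1).$$
Suppose that $I_0$ contains a set $J$ with $|J|=K+1$. Fix the $x_i$ for $i\in I_0\setminus J$, and let $U$ be the sum of their tangent spaces. The resulting fibre $\mathcal F'$ of $\mathcal F$ dominates $X^J$.

For a suitable $C$, the sum $U+\sum_{i\in J}O^2_{x_i}$ is direct. To see this, apply Lemma 1.1 first to the family $O^2$ and then to the family $T$.

On $\mathcal F'$, the map $s\mapsto\sum_{i\in J}w_i(s)\bmod U$ has rank at most $K$. The first derivatives of $w_i$ lie in $O^2_{x_i}$, so the map $s\mapsto(w_i(s))_{i\in J}$ also has rank at most $K$. But a nonzero vector lies in $T_y$ only for $y$ in a proper subvariety of $X$. Hence
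$$|J|m\le K+|J|(m-1),$$
a contradiction. So $|I|\le K+4m+3$.

*Step 2: $|I|\le15$.* By Step 1 there is a constant $j$ with $\dim\sum_{i\in I}W_i\le n^{2j-1}$. Set $\rho_1=2^8(l+j+1)$. Suppose that $J\subset I$ indexes eight points at mutual distances greater than $\rho_1$.

Fix all the other points. The fibre has dimension at least $4m$, so its projection to some factor $i\in J$ has rank at least $m/2$. Along the fibre, $\sum_{k\in J}w_k(s)$ and its derivatives lie in the fixed space $\sum_{k\in I\setminus J}W_k$. The spaces $O^{l+j}_{x_k}$, $k\in J$, are independent by Lemma 2.1. Hence the derivatives of $w_i$ of order at most $j$ span a space of dimension at most $n^{2j-1}$.

We bound this dimension from below. Take $x_i=1$ and write $w_i(s)=\exp\omega(s)\wedge p(s)$, where $\omega(0)=0$ and $p(s)$ has constant degree at most $2l$. Let $\bar p$ be the top component of $p(0)$. Let $A\subset\bigwedge^2E$ be the image of $d\omega$, so that $\dim A\ge m/2-1\ge n^2/5$. The derivatives of order $j$ have components in degree $\deg\bar p+2j$ that span $\bar p\wedge A^{\wedge j}$.

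Fix a monomial order. The leading monomials of $A$ form a graph on $n$ vertices with at least $n^2/5$ edges. This graph has at least $(n^2/6)^j$ ordered matchings of size $j$ that avoid the leading monomial of $\bar p$. Each gives a leading monomial of $\bar p\wedge A^{\wedge j}$, and each monomial arises at most $(2j)!$ times. For large $n$ this exceeds $n^{2j-1}$, a contradiction.

So the points indexed by $I$ all lie within distance $\rho_1$ of at most seven of them. By (S1), each remaining point adds at least $m/2$ to the codimension of $\mathcal F$. There are thus at most eight remaining points.

*Step 3.* Divide the points indexed by $I$ into clusters using $\theta(\rho)=2^{15}(\rho+l+1)$. By (S2) and Lemma 2.1, the sums of the $W_i$ over different clusters are independent. So every relation splits along the clusters. ∎

We fix these $\rho$ and $C$, with $C\ge2$. In Secs. 3 and 4 we assume $2\le r\le N/m-n^C$.

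## 3. The $r$-th Terracini locus of $\mathbb S_n$

The *Terracini locus* $\operatorname{Terr}_r$ is the set of $x\in(X^\circ)^r$ for which $\sum T_{x_i}$ is not direct.

**Theorem 3.1.** *The components of $\operatorname{Terr}_r$ of codimension at most $3m/2$ are exactly the loci $\{d(x_i,x_j)\le2\}$, for $i<j$. In particular, $\operatorname{Terr}_r$ has codimension $\binom{n-4}2$.*

*Proof.* By (S1) and (S3), these loci are irreducible, have the stated codimension and lie in $\operatorname{Terr}_r$.

Let $\mathcal B$ be a component of codimension at most $3m/2$, and apply Theorem 2.3 to $\mathcal B\times(X^\circ)^3$. Splitting a relation among the $T_{x_i}$ along the clusters, we find at a general point of $\mathcal B$ a nonzero relation whose support has diameter at most $\rho$. Three points in the support would force the codimension to be at least $2\binom{n-2\rho}2>3m/2$. So the support is a pair, and (S3) applies. ∎

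## 4. Identifiability in $\sigma_r(\mathbb S_n)$

Let $B_0=\overline{\Sigma+\sigma_{r-2}}$. By (G2) and Lemma 1.2, $B_0$ has codimension $\kappa$ in $\sigma_r$ and lies in $\operatorname{Sing}\sigma_r$. Since $\kappa<m$, its general point has rank $r$, and this point is unidentifiable by (G2).

**Theorem 4.1.** *Let $B\ne B_0$ be an irreducible subvariety of $\sigma_r$ of codimension at most $\kappa$, whose general point $z$ has rank $r$. Then $z$ is identifiable and is a smooth point of $\sigma_r$.*

*Proof.* Choose an irreducible $\mathcal B\subset(X^\circ)^r$ that dominates $B$ under the sum map. It has codimension at most $\kappa$. Let $x\in\mathcal B$ be general and put $z=\sum x_i$.

No two $x_i$ are at distance at most $2$, since otherwise $B\subset B_0$ and hence $B=B_0$. By Theorem 3.1, the sum $M=\sum T_{x_i}$ is direct. We number the points so that $x_1,x_2$ is a closest pair. The generality of $x$ gives three further properties.

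**(a)** *Every other pair is at distance greater than $2\rho$.* This follows from (S1), because $2\binom{n-4\rho}2>\kappa$.

**(b)** *For all $\bar y_1,\bar y_2,\bar y_3\in X^\circ$, the space $M\cap\sum O^l_{\bar y_j}$ lies in the sum of those $T_{x_i}$ with $x_i$ within distance $\rho$ of some $\bar y_j$.* Otherwise the tuples $(x,\bar y)$ where this fails would contain an irreducible locally closed set dominating $\mathcal B$. Its codimension would be at most $\kappa+3m$. Since the sum $M$ is direct, this contradicts Theorem 2.3.

**(c)** *$T_zB$ lies in $M$, and in every limit of tangent spaces to $\sigma_r$ at smooth points tending to $z$.* The first inclusion is generic smoothness. The second is Whitney's condition (a), which holds at the general point of any subvariety [Whi65].

*Claim. If $y(t)\in X^r$ is a sequence with $\sum y_j(t)\to z$, then a subsequence converges to a permutation of $x$.*

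After a perturbation tending to zero, we may assume that $\sum y_j(t)$ is a smooth point of $\sigma_r$ with tangent space $\bigoplus T_{y_j(t)}$. Pass to a subsequence such that $[y_j(t)]\to[\bar y_j]$ for all $j$, and $\bigoplus_{j\in J}T_{y_j(t)}\to M'_J$ for all $J$.

By (c), $M\cap M'_{\{1,\dots,r\}}$ has codimension at most $\kappa$ in $M'_{\{1,\dots,r\}}$. Hence
$$\dim(M\cap M'_J)\ge|J|m-\kappa>(|J|-1)m. \tag{4.1}$$
Let $|J|\le3$. By Lemma 2.2, (b) and (4.1), at least $|J|$ of the $x_i$ lie within distance $\rho$ of the set $\{\bar y_j\}_{j\in J}$.

In particular, each $\bar y_j$ is within distance $\rho$ of some $x_i$. By (a), at most one $\bar y_j$ is this close to a given $x_i$ with $i\ge3$, and at most two are this close to $\{x_1,x_2\}$. There are $r$ points $\bar y_j$, so equality holds throughout. We renumber them accordingly.

For $j\ge3$, (4.1) and (b) give
$$\dim(T_{\bar y_j}\cap T_{x_j})\ge4n-15>2n-2.$$
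So $[\bar y_j]=[x_j]$ by (S3).

By (b), the space $P=O^l_{\bar y_1}+O^l_{\bar y_2}+T_{x_1}+T_{x_2}$ meets $\bigoplus_{j\ge3}T_{x_j}$ trivially. The limiting directions of the vectors $y_1(t)+y_2(t),\,y_3(t),\dots,y_r(t)$ lie in the independent spaces $P,\mathbb Cx_3,\dots,\mathbb Cx_r$. Their sum converges to $z$. So these vectors are bounded, and they converge to $x_1+x_2,\,x_3,\dots,x_r$.

If $[\bar y_1]=[\bar y_2]$, then $x_1+x_2\in T_{\bar y_1}$, contradicting (G1). So $y_1(t)$ and $y_2(t)$ converge to a decomposition of $x_1+x_2$, which is unique by (G1). This proves the Claim.

Applied to constant sequences, the Claim shows that $z$ is identifiable. Since the sum $M$ is direct, the sum map embeds a neighbourhood of $x$ as a submanifold of $V$. By the Claim, this submanifold contains all points of rank at most $r$ near $z$. These points are dense in $\sigma_r$, so $\sigma_r$ is smooth at $z$. ∎

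## 5. A singular divisor of Gorenstein algebras

We glue nine configurations of points in $\mathbb C^7$ to the nine base points of a pencil of plane cubics, and let all the points collide. The limit remembers enough parameters to fill a divisor. It forgets nine cube roots of unity, and these produce extra tangent vectors.

The building block is a form of the smoothability of the general algebra of type $(1,7,7,1)$ [BCR22]. We prove the version that we need.

**Lemma 5.1.** *For general $F\in S^3\mathbb C^7$ and any $c\ne0$, there are $q_1,\dots,q_{15}\in\mathbb C^7$ and $a_1,\dots,a_{15}\in\mathbb C^\times$ such that*
$$\sum a_i=c,\qquad\sum a_iq_i=0,\qquad\sum a_iq_i^2=0,\qquad\sum a_iq_i^3=F.$$
*They can be chosen so that the $q_i^2$ span a space of dimension $14$ and the $q_i$ lie on no affine hyperplane.*

*Proof.* Index the basis $e_\alpha$ and the coordinates $z_\alpha$ of $\mathbb C^8$ by $\alpha\in\mathbb F_2^3$. Put $h_\beta=\sum_\alpha(-1)^{\alpha\cdot\beta}e_\alpha$, so that $\sum h_\beta^2=8\sum e_\alpha^2$. In a general affine chart of $\mathbb P^7$, this gives $16$ points with nonzero masses whose moments of degree at most $2$ vanish.

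We show that no nonzero cubic $f$ is singular at these points. Singularity at the $e_\alpha$ means that $f$ has only squarefree monomials, with coefficients $f_{\alpha\alpha'\alpha''}$. By Fourier inversion, the vanishing of $\partial f/\partial z_\alpha$ at all $h_\beta$ gives
$$\sum_{\{\alpha',\alpha''\}:\ \alpha+\alpha'+\alpha''=s}f_{\alpha\alpha'\alpha''}=0\qquad\text{for every }s.$$
The triples with sum $s$ are the lines of a Fano plane on $\mathbb F_2^3\setminus\{s\}$. Its incidence matrix is invertible over $\mathbb C$, so $f=0$.

Thus the map from points and masses to moments of degree at most $3$ is a submersion at this configuration. Nearby configurations with vanishing moments of degree at most $2$ therefore realize an open set of third moments $F$.

Translate the point near $[e_0]$ to the origin and delete it. The squares of the other $15$ points span a space of dimension at least $14$. It suffices to check this at the initial configuration. There the seven forms $z_\alpha^2$, $\alpha\ne0$, separate the $e_\alpha$. The forms $z_\alpha z_{\alpha'}$, with $\alpha,\alpha'$ distinct and nonzero, vanish at all coordinate points and give the seven nontrivial characters on the $h_\beta$.

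The remaining masses have nonzero sum. A substitution $(a_i,q_i)\mapsto(\tau^{-3}a_i,\tau q_i)$ makes this sum equal to $c$. Finally, a linear form that is constant on the $q_i$ contracts $F$ to zero, so it vanishes when $F$ is general. ∎

**Theorem 5.2.** *The variety $\mathcal Y=\mathcal Y(\mathbb C^{65})$, of dimension $8910$, contains an irreducible divisor $\mathcal D$ such that $\dim T_\mu\mathcal Y\ge8918$ for all $\mu\in\mathcal D$. At a general point $(Z,\varphi)$ of $\mathcal D$, the function $1$ and the $65$ coordinates are linearly independent in $\mathcal O_Z$.*

*Proof.* Write $\mathbb C^{65}=\mathbb C^2\oplus Y$, where $Y=Y_1\oplus\dots\oplus Y_9$ and $\dim Y_j=7$. Give weight $3$ to the coordinates $x$ on $\mathbb C^2$ and weight $4$ to the coordinates $y$ on $Y$. The monomials of weight at most $13$ have the following types.

| weight | $\le10$ | $11$ | $12$ | $13$ |
|---|---|---|---|---|
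| type | $1,\ x,\ y,\ x^2,\ xy,\ y^2,\ x^3,\ x^2y$ | $xy^2$ | $x^4,\ y^3$ | $x^3y$ |

Let $L$ be the span of the monomials of weight at most $10$. Then $\dim L=\binom{67}2+4+189=2404$.

*Step 1: the configuration.* Let $p_1,\dots,p_9\in\mathbb C^2$ be the base points of a general pencil of cubics. We normalize them by a translation and a homothety, so that $p_1=0$ and $p_2$ has first coordinate $1$. No three are collinear, and they lie on no conic.

By Cayley–Bacharach there are $c_j\ne0$, unique up to a common factor, with $\sum c_jg(p_j)=0$ for $\deg g\le3$. The data $(p,c)$ depend on $16-3+1=14$ parameters.

The quartic $Q=\sum c_jp_j^4$ defines a nondegenerate pairing on quadratic forms. Indeed, for the form $\sum c_jf(p_j)g(p_j)$ on $\mathbb C^9$, the $6$-dimensional space of polynomials of degree at most $2$ is the orthogonal complement of those of degree at most $1$.

For general $F_j\in S^3Y_j$, choose $a_{ji}$ and $q_{ji}\in Y_j$ by Lemma 5.1, with $\sum_ia_{ji}=c_j$. Let $\gamma$ be the configuration of $135$ points $(p_j,q_{ji})$ with masses $a_{ji}$. Its moments vanish in weights at most $11$ and in weight $13$. In weight $12$ they are $Q+\sum F_j$.

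The map from configurations to $L^\vee$ is a submersion at $\gamma$. To see this, let $f\in L$ vanish with its gradient at the $135$ points. The monomials of types $1,x,y,x^2$ are linearly independent on these points. The $y$-derivatives of $f$ lie in their span, so they are zero. The same then holds for the $x$-derivatives, and so $f=0$.

*Step 2: a first-order motion.* Choose
$$\beta_j\in\mathbb C^2\otimes\langle q_{j1}^2,\dots,q_{j,15}^2\rangle,\qquad 0\neq u_{jk}=-u_{kj}\in Y_jY_k\subset S^2Y\quad(j\ne k).$$
There are $\xi_{ji}\in\mathbb C^2$, and $\eta^k_{ji}\in Y_k$ for $k\neq j$, such that
$$\sum_ia_{ji}\xi_{ji}=0,\quad\sum_ia_{ji}\,\xi_{ji}\otimes q_{ji}^2=\beta_j,\quad\sum_ia_{ji}\eta_{ji}^k=0,\quad2\sum_ia_{ji}\,q_{ji}\eta^k_{ji}=u_{jk}. \tag{5.1}$$
For $\xi$, solve the second equation and then add a vector independent of $i$, using $c_j\neq0$. For $\eta$, use that the $q_{ji}$ lie on no affine hyperplane.

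Let $\dot\gamma$ keep the masses fixed and move the point $(p_j,q_{ji})$ with velocity
$$\Big(\xi_{ji},\ \theta_j+\sum_{k\ne j}\eta_{ji}^k\Big),$$
where $\theta_j\in Y$ is still to be chosen. By (5.1), the moments of types $x^a$ and $y^2$ have derivative zero. For $\deg g\le2$, the moment $g(x)y$ has derivative
$$\sum_jc_jg(p_j)\theta_j+\sum_{j,i}a_{ji}\,dg_{p_j}(\xi_{ji})\,q_{ji}.$$
Since the $p_j$ lie on no conic, we can choose the $\theta_j$ so that this vanishes for all such $g$. Then all moments in $L$ have derivative zero.

The derivatives of the moments of types $xy^2$ and $y^3$ are, respectively,
$$\Xi=\sum_j\beta_j+\sum_{j<k}(p_j-p_k)\otimes u_{jk}\qquad\text{and}\qquad\sum_j\Theta_j,\quad\text{where }\ \Theta_j=3\sum_{k\ne j}\sum_ia_{ji}\,q_{ji}^2\eta_{ji}^k .$$

*Step 3: the collision.* Let $\lambda\in L^\vee$ be arbitrary. By the submersion property, there is an arc of configurations $\gamma(t)$ with $\gamma(0)=\gamma$ and $\gamma'(0)=\dot\gamma$ such that
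$$\gamma(t)(f)=t^{12-w}\lambda(f)\qquad\text{for monomials }f\text{ of weight }w\le10.$$
This is compatible with $\dot\gamma$ because $12-w\ge2$.

For a monomial $f$ of any weight $w$, set $\mu_t(f)=t^{w-12}\gamma(t)(f)$. For $t\neq0$ this is a sum of $135$ point masses. It is holomorphic at $t=0$, and
$$\mu_0=\lambda+\Xi+\Big(Q+\sum F_j\Big). \tag{5.2}$$
In particular, $\mu_0$ vanishes in weights above $12$.

The functional $Q+\sum F_j$ pairs weight $w$ with weight $12-w$. For $w=0,3,4,6,8,9,12$, these pairings have ranks $1,2,63,3,63,2,1$, which add up to $135$. Choose homogeneous polynomials realizing these ranks, including $1$ and all the coordinates. Their Gram matrix for $\mu_0$ is block anti-triangular and invertible. By Remark 1.3, $\mu_t$ is an arc in $\mathcal Y$. Also, $1$ and the coordinates are independent in the limit algebra.

The velocity $\mu_0'$ vanishes in weights above $12$, because $\gamma$ vanishes in weight $13$. Its $y^3$-part is $\sum\Theta_j$.

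Now let $\zeta_1,\dots,\zeta_9$ be cube roots of unity, and substitute
$$(q_{ji},\ \xi_{ji},\ \eta_{ji}^k)\longmapsto(\zeta_jq_{ji},\ \zeta_j\xi_{ji},\ \zeta_j^{-1}\eta_{ji}^k).$$
This preserves the identities of Lemma 5.1 and (5.1). Repeating the construction gives an arc through the same point $\mu_0$, whose velocity has $y^3$-part $\sum\zeta_j\Theta_j$. Taking differences, we obtain $\nu_1,\dots,\nu_9\in T_{\mu_0}\mathcal Y$ such that $\nu_j$ vanishes in weights above $12$ and has $y^3$-part $\Theta_j$.

*Step 4: counting the limits.* The functional (5.2) determines $\lambda$, $Q$, the $F_j$, the $\beta_j$ and the nonzero tensors $(p_j-p_k)\otimes u_{jk}$. These tensors give the directions of all the vectors $p_j-p_k$. As no three $p_j$ are collinear, the directions determine the normalized points. The points then determine the $u_{jk}$, and together with $Q$ they determine $c$.

Hence the constructible set of functionals (5.2) has dimension at least
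$$\underbrace{2404}_{\lambda}+\underbrace{9\cdot84}_{F_j}+\underbrace{9\cdot28}_{\beta_j}+\underbrace{36\cdot49}_{u_{jk}}+\underbrace{14}_{(p,c)}=5190 .$$
Let $D\subset\mathcal Y$ be an irreducible locally closed subset of it of maximal dimension, and let $\mu\in D$ be general. The space $T_\mu D$ injects into the space of functionals. Its elements vanish in weights above $12$ and have $y^3$-part in $\bigoplus S^3Y_j$.

*Step 5: the tangent space.* The affine group acts on $\mathcal Y$. Let $\mathfrak a$ be the subspace of its Lie algebra spanned by the translations, by $\operatorname{Hom}(\mathbb C^2,Y)$, and by the spaces $\operatorname{Hom}(Y_j,Y_k)$ for $j\ne k$. Then
$$\dim\mathfrak a=65+126+72\cdot49=3719.$$
We claim that a relation
$$v\cdot\mu+\tau+\sum b_j\nu_j=0,\qquad v\in\mathfrak a,\ \tau\in T_\mu D,\ b_j\in\mathbb C,$$
forces $v=0$, $\tau=0$ and all $b_j=0$.

The functional $v\cdot\mu$ must vanish in weights above $12$. Weight $16$ shows that $v$ has no translation part along $Y$. Weight $15$ then shows the same along $\mathbb C^2$. Weight $13$ and the nondegeneracy of $Q$ show that $v$ has no part in $\operatorname{Hom}(\mathbb C^2,Y)$. So $v=\sum v_{jk}$ with $v_{jk}\in\operatorname{Hom}(Y_j,Y_k)$.

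The component of the relation in $S^2Y_j\otimes Y_k$ is
$$\sum_ia_{ji}\,q_{ji}^2\otimes\big(v_{jk}(q_{ji})+b_j\eta_{ji}^k\big)=0 .$$
Up to a scalar, the only relation among the $q_{ji}^2$ has coefficients $a_{ji}$. So $v_{jk}(q_{ji})+b_j\eta^k_{ji}$ does not depend on $i$. Multiplying by $2a_{ji}q_{ji}$ and summing over $i$ gives $b_ju_{jk}=0$, so $b_j=0$. Then $v_{jk}$ is constant on the $q_{ji}$, so it is zero. Finally $\tau=0$, which proves the claim.

Let $\mathcal D$ be the closure of the union of the affine translates of $D$. By the claim,
$$\dim\mathcal D\ge5190+3719=8909\qquad\text{and}\qquad\dim T_\mu\mathcal Y\ge8909+9 .$$
By semicontinuity, the second inequality holds at every point of $\mathcal D$. So $\mathcal D\ne\mathcal Y$, and $\mathcal D$ is a divisor. ∎

## 6. The singular locus of $\sigma_r$

Each $X$ in the Main Theorem has a standard affine chart $\mathbb A$ of dimension $m-1$. The chart identifies $V^\vee$ with a space of polynomials on $\mathbb A$, and a dense subset of $X$ with the point masses.

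**Lemma 6.1.** *There are disjoint sets $A_1,A_2,A_3$, each consisting of $134$ coordinates of $\mathbb A$, with the following property. Put $V_s=\langle1,A_s\rangle$, and let $J$ be the ideal generated by the remaining coordinates. Then $V^\vee+J^2$ contains $V_1V_2V_3$. For each remaining coordinate $w$, it also contains $wV_s$ for some $s$.*

*Proof.* For a Veronese variety, any choice works. For a Segre variety, take $A_s$ from the $s$-th group of factors. Given $w$, choose a group that does not contain it.

In the other cases, the coordinates are the entries $u_{pq}$ of a matrix. For $\mathbb S_n$ the matrix is skew-symmetric, and $V^\vee$ is spanned by its principal Pfaffians. For $\mathrm{LG}(n,2n)$ it is symmetric, and for $\mathrm{Gr}(k,n)$ it has size $k\times(n-k)$. In these two cases $V^\vee$ is spanned by all minors.

Take $A_s=\{u_{si}:i\in I_s\}$, where $I_1,I_2,I_3$ are disjoint sets of $134$ columns. In the symmetric and skew-symmetric cases, choose them disjoint from $\{1,2,3\}$.

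A product of coordinates from different sets $A_s$ is one term of a minor or Pfaffian whose other terms lie in $J^2$. The same is true of $u_{pq}u_{si}$ whenever the entry $u_{pq}$ shares no index with the entries in $A_s$. For the Grassmannian, row and column indices are regarded as different here. For a given $u_{pq}$, this condition excludes at most two values of $s$. ∎

Restricting functionals to $V^\vee$ gives a morphism $\Psi:\mathcal G(\mathbb A)\to V$, which maps $\mathcal Y(\mathbb A)$ into $\sigma_{r_0}$.

**Lemma 6.2.** *Suppose that $J$ vanishes on $Z$ and that each $V_s\to\mathcal O_Z$ is an isomorphism. Then $d\Psi$ is injective at $(Z,\varphi)$.*

*Proof.* A tangent vector is a deformation $(R',\varphi')$ of $(\mathcal O_Z,\varphi)$ over $\mathbb C[\varepsilon]/(\varepsilon^2)$, together with the images of the coordinates in $R'$. The ideal $J$ maps into $\varepsilon R'$, so $J^2$ maps to zero. Suppose that the tangent vector lies in $\ker d\Psi$. Then $\varphi'(f)$ is independent of $\varepsilon$ for all $f\in V^\vee+J^2$.

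The maps $\alpha_s:V_s[\varepsilon]\to R'$ are isomorphisms. By Lemma 6.1, the trilinear form
$$\Phi(a,b,c)=\varphi'\big(\alpha_1(a)\,\alpha_2(b)\,\alpha_3(c)\big)$$
is independent of $\varepsilon$. The pairing $\Phi(\cdot,1,\cdot)$ is perfect, and $\Phi(\alpha_1^{-1}\alpha_2b,1,c)=\Phi(1,b,c)$. So $\alpha_1^{-1}\alpha_2$ is independent of $\varepsilon$, and likewise $\alpha_1^{-1}\alpha_3$.

Identify $R'$ with $V_1[\varepsilon]$ through $\alpha_1$. The product $*$ of $R'$ satisfies $\Phi(a*a',1,c)=\Phi(a,\alpha_2^{-1}\alpha_1a',c)$. Thus the product, the functional $\varphi'$ and the images of $A_1,A_2,A_3$ are all independent of $\varepsilon$.

A remaining coordinate $w$ has image $\varepsilon\dot w$ for some $\dot w\in\mathcal O_Z$. Lemma 6.1 gives $\varphi(\dot wV_s)=0$ for some $s$, so $\dot w=0$. Hence the tangent vector is zero. ∎

**Proof of the Main Theorem.** Project $\mathbb A$ onto $\mathbb C^{65}$ using $65$ coordinates from $A_1$. The pairs $(Z,\varphi)$ for which this projection embeds $Z$ form an open subset of $\mathcal G(\mathbb A)$. This subset is a vector bundle over $\mathcal G(\mathbb C^{65})$, since each further coordinate may be any element of $\mathcal O_Z$.

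Let $\mathcal Y'\supset\mathcal D'$ be the restrictions of this bundle to $\mathcal Y\supset\mathcal D$. Then $\mathcal Y'\subset\mathcal Y(\mathbb A)$ is irreducible of dimension $r_0m$. By Theorem 5.2, its tangent spaces along the divisor $\mathcal D'$ have dimension at least $r_0m+8$.

Over a general point of $\mathcal D$, complete $1$ and the $65$ coordinates to a basis of $\mathcal O_Z$. Assign the $134$ basis elements other than $1$ to each of $A_1$, $A_2$ and $A_3$, and assign zero to the remaining coordinates. This gives a point of $\mathcal D'$ to which Lemma 6.2 applies.

Injectivity of the differential is an open condition, so it holds on an open subset of $\mathcal Y'$ that meets $\mathcal D'$. Hence $\dim\sigma_{r_0}=r_0m$, and $B=\overline{\Psi(\mathcal D')}$ has dimension $r_0m-1$. Moreover, $\dim T_z\sigma_{r_0}>r_0m$ at the general point $z$ of $B$, and therefore at every point of $B$. This settles $r=135$.

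For $135<r\le N/m-135m$, Lemma 1.2 shows that $\dim\sigma_r=rm$ and that $\overline{B+\sigma_{r-135}}$ is a divisor contained in $\operatorname{Sing}\sigma_r$. ∎

Combining the Main Theorem with Theorem 4.1 locates the largest singularities in the spinor case.

**Corollary 6.3.** *For $n$ large and $135\le r\le N/m-\max(n^C,135m)$, the variety $\sigma_r(\mathbb S_n)$ is singular along a divisor. The general point of every such divisor has border rank $r$ and rank greater than $r$.*

**Remark 6.4.** We have not optimized the constant $135$ or the bounds on $n$. We do not know the least $r$ that could replace $135$. Our method does not reach the last values of $r$ below the generic rank.
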